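# Warm natural inflation at and below the GUT scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natural inflation with a friction that grows with temperature is believed to have a blue spectrum at strong dissipation. For a friction $\Upsilon\propto T$ this gives the bound $f\gtrsim0.3\,M_P$ on the decay constant. We show that the bound does not hold. A perturbation is created long before it leaves the horizon and is amplified in between, so the spectrum depends on the background at two epochs separated by about $\frac12\ln(Q/37)$ e-folds, where $Q=\Upsilon/3H$. We calculate this dependence analytically. For a single cosine and $\Upsilon\propto T^c$, a red spectrum is possible at leading order precisely when $c<(13+\sqrt{313})/12\simeq2.56$, while the usual formula requires $c<0.78$. Linear friction gives the observed amplitude and $n_s\simeq0.97$ at $f=10^{14}$ and $10^{15}$ GeV. The exponent $c=5/6$, which arises in a shift-symmetric gauge theory with light quarks, does so at $f=10^{15}$ and $10^{16}$ GeV. These solutions predict a positive running, $\alpha_s\simeq0.003$–$0.007$.

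## I. Introduction

In natural inflation [1] the inflaton is a pseudo-Nambu-Goldstone boson (PNGB), whose shift symmetry keeps the potential flat. Slow roll then needs a decay constant $f$ above the reduced Planck mass $M_P$. Warm inflation [2] adds friction from a thermal bath, and it was found in Refs. [3] that a large constant friction lowers $f$ to the GUT scale.

Mishra, Mohanty and Nautiyal [4] proposed a microscopic model with $f\simeq10^{16}$ GeV, in which PNGB couplings supply the friction without large thermal corrections to the potential. Their calculation has two difficulties. For their parameters, their relaxation rate for the catalyst field is about $10^{-13}$ GeV while $H\sim10^6$ GeV, so the catalyst is not near equilibrium. Also, their friction depends on temperature. Graham and Moss [5] had shown that such a friction produces a growing mode, which is absent from the spectrum used in Ref. [4].

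The growing mode is now usually included by multiplying the spectrum at horizon crossing by a function $G(Q)$. The cosine potential then gives a blue tilt at strong dissipation [6,7]. Montefalcone, Aragam, Visinelli and Freese [7] obtained $f\ge0.3\,M_P$ for $\Upsilon\propto T$ and $f\ge0.8\,M_P$ for $\Upsilon\propto T^3$. The first bound is still quoted as an obstacle to model building [8].

In this paper we show that no function $G(Q)$ describes the tilt at the values $Q\sim10^5$–$10^{9}$ that a small $f$ requires. The growth lasts several e-folds, and near the top of the cosine the temperature rises appreciably in that time. It rises faster for longer waves, which are therefore amplified more. This effect can reverse the sign of the tilt.

The growing mode on a stationary background and its treatment by matched asymptotic expansions are due to Ref. [5]; see also Ref. [9]. The epoch at which the noise is imprinted is the freeze-out time of Ref. [10]. What we add is the evolution of the background during the growth, and its consequences. Codes that follow each mode on an evolving background [11] should contain the effect, but to our knowledge it has not been identified.

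Section II gives the background and the spectrum, and Sec. III the condition for a red tilt. Section IV describes a source of the friction, and Sec. V gives solutions that agree with the CMB measurements of the power spectrum. The spectrum is derived in the Appendix.

## II. Warm inflation with a PNGB

We take
$$
V=\Lambda^4\left[1+\cos(\phi/f)\right]=2\Lambda^4\cos^2x,\qquad x=\frac{\phi}{2f},
\tag{1}
$$
a bath with energy density $\rho=C_RT^4$, $C_R=\pi^2g_*/30$, and a friction $\Upsilon\propto T^c$ with $0<c<4$. Slow roll is stable for these exponents [12]. For $Q\gg1$ the background obeys
$$
\Upsilon\dot\phi=-V_\phi,\qquad \dot\rho+4H\rho=\Upsilon\dot\phi^2,\qquad 3M_P^2H^2=V+\rho .
\tag{2}
$$
A prime will denote a derivative with respect to $N=\ln a$. We define
$$
\epsilon=-(\ln H)',\qquad \sigma=(\ln T)',\qquad \kappa=(\ln\sin x)' .
\tag{3}
$$
Then $\epsilon=2\rho/(3M_P^2H^2)$, so $\epsilon'=\epsilon(4\sigma+2\epsilon)$. With $h=1-\epsilon/2$, Eqs. (2) give
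$$
\kappa=\frac{hM_P^2}{2f^2Q},\qquad
\epsilon=\frac{h\kappa\tan^2x}{1+\sigma},\qquad
T^{4+c}\propto\frac{h^{1/2}\sin^2x\cos x}{1+\sigma}.
\tag{4}
$$
The logarithmic derivative of the last relation is
$$
(4+c)\sigma+\epsilon+\frac{\sigma'}{1+\sigma}+\frac{\epsilon'}{2-\epsilon}=2\kappa .
$$
Solving this by iteration, with $\kappa'\simeq-\kappa(c\sigma+\epsilon)$, we get
$$
(4+c)\sigma-c\sigma^2\simeq2\kappa-\epsilon,\qquad
\sigma'\simeq-c\sigma^2-2\sigma\epsilon-\frac{3\epsilon^2}{4+c}.
\tag{5}
$$

At the epochs of interest $\epsilon<10^{-2}$, and we now set $h=1$. In terms of $p=2c/(4+c)$ and $u=\sin^px$, the solution is
$$
\kappa=\frac{A}{u}\,(1+\sigma)^{p/2}\cos^{1-p/2}x,\qquad dN=\frac{du}{p\,u\,\kappa},
\tag{6}
$$
where $A$ is a constant. Near the top of the potential $u$ grows linearly with $N$. Counting $N$ from the point where this solution extrapolates to $u=0$, we have at leading order
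$$
\sigma=\frac1{cN},\qquad T\propto N^{1/c},\qquad \epsilon\ll\sigma .
\tag{7}
$$

We now state the spectrum. Let $\nu=3c+\frac32$. For each wave number $k$ define two times by
$$
\frac{k^2}{a_1^2}=w\,\Upsilon_1H_1,\qquad \frac{k}{a_2}=z_2H_2 .
\tag{8}
$$
Thermal noise seeds the mode near $t_1$, and the growth ends near $t_2$. The constants $w$ and $z_2$ are chosen to simplify the first-order corrections. We show in the Appendix that the final curvature spectrum is
$$
\boxed{\;
\mathcal P(k)=\frac{K_c}{C_R}\left(\frac{H_1}{T_1}\right)^3Q_1^{\nu}
\left(\frac{T_2}{T_1}\right)^{8c}\left(\frac{H_1}{H_2}\right)^{6c-2}e^{E}\;}
\tag{9}
$$
with
$$
E=\tfrac12(\nu-1)(c\sigma_1-\epsilon_1)-\sigma_1+b_c\,\epsilon_2 .
\tag{10}
$$
The constants are given in closed form in the Appendix. The values we need are:

| $c$ | $K_c$ | $w$ | $z_2$ | $b_c$ |
|---|---|---|---|---|
| $1$ | $2.88\times10^{-5}$ | 4.01 | 21.15 | 2.02 |
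| $5/6$ | $1.09\times10^{-4}$ | 3.51 | 20.02 | 1.28 |

Equation (9) does not depend on the shape of the potential. The terms omitted from $\ln\mathcal P$ either vanish as a power of $1/Q$, or are of second order in $\sigma,\epsilon$ with no factor of $\ln Q$.

The two times are separated by
$$
\Delta=N_2-N_1=\frac12\ln\frac{3wQ_1}{z_2^2}+\ln\frac{H_1}{H_2}\simeq\frac12\ln\frac{Q_1}{37}
\tag{11}
$$
e-folds, where the last form is for $c=1$. This is less than two for $Q\lesssim10^3$, but it is six to nine for $Q\sim10^7$–$10^9$.

There are two checks on Eq. (9) for a stationary background. As $c\to0$ it becomes the standard result $(H^2/2\pi\dot\phi)^2(T/H)\sqrt{3\pi Q}$. For $c=1$ it gives $G=4.9\times10^{-4}Q^3$. At $Q=10^3$ this is $4.9\times10^5$, and the numerical fit in Eq. (3.21) of Ref. [7] gives $4.5\times10^5$.

## III. The spectral index

From Eq. (8),
$$
\frac{d\ln k}{dN_1}=1+\frac{c\sigma_1-\epsilon_1}{2},\qquad \frac{d\ln k}{dN_2}=1-\epsilon_2 .
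$$
Differentiating Eq. (9) therefore gives
$$
n_s-1=F_2(t_2)-F_1(t_1),
\tag{12}
$$
$$
F_2=\frac{8c\sigma+(6c-2)\epsilon+b_c\epsilon'}{1-\epsilon},\qquad
F_1=\frac{B\sigma+(3c-\frac12)\epsilon+\sigma'-\frac12(\nu-1)(c\sigma'-\epsilon')}{1+(c\sigma-\epsilon)/2},
\tag{13}
$$
where $B=3+\frac{13}{2}c-3c^2$. At leading order in slow roll, but to all orders in $\sigma\Delta$, Eq. (5) turns this into
$$
n_s-1=\frac{16c\,\kappa_2-2B\,\kappa_1+(6c^2+14c-8)\,\epsilon_2-(6c^2+5c-5)\,\epsilon_1}{4+c}.
\tag{14}
$$

If the two times are identified, Eq. (14) becomes
$$
(n_s-1)_{\rm one\ time}=\frac{(6c^2+3c-6)\kappa+(9c-3)\epsilon}{4+c}.
\tag{15}
$$
This is Eq. (3.26) of Ref. [7] for $G\propto Q^{3c}$. It is positive everywhere when $c>(\sqrt{17}-1)/4\simeq0.78$, which is the origin of the bounds on $f$.

The identification is unsafe because the two terms in Eq. (12) are individually large and nearly cancel. Near the hilltop, Eq. (7) gives
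$$
n_s-1=\frac{8}{N_1+\Delta}-\frac{B}{cN_1}.
\tag{16}
$$
For $c=1$ this is $8/(N_1+\Delta)-13/(2N_1)$, which is negative as soon as $\Delta>3N_1/13$. In other words, the spectrum is red if the temperature rises by more than 23% while the mode grows.

This leads to a sharp condition. At leading order, the cosine potential can give a red spectrum at strong dissipation if and only if
$$
c<c_*=\frac{13+\sqrt{313}}{12}\simeq2.56 .
\tag{17}
$$

To see this, note that $c_*$ is the positive root of $B$. If $c<c_*$, then $B>0$, and Eq. (16) is negative whenever $\Delta/N_1>8c/B-1$. This regime is under control. We may send $Q\to\infty$ at fixed $\Delta/N_1$ and small $x_2$, and then $\sigma$, $\epsilon$ and $1/Q$ all tend to zero.

If $c\ge c_*$, the first two terms of Eq. (14) have a positive sum. By Eqs. (4) and (6), $\epsilon$ increases along the trajectory, so $\epsilon_2>\epsilon_1$. Since $6c^2+14c-8>6c^2+5c-5>0$, the last two terms also have a positive sum. The spectrum is then blue everywhere on the potential.

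The exclusion of strong cubic friction therefore survives, and the exclusion of strong linear friction does not.

The growing mode also makes the friction easier to obtain. At fixed amplitude, Eq. (9) implies $\Upsilon/T\propto Q^{1/2-c}$. A constant friction with $g_*=100$ needs $\Upsilon/T\simeq0.03\sqrt Q$, which far exceeds unity for $f$ at the GUT scale. For $c>1/2$, the required $\Upsilon/T$ decreases as $f$ is lowered.

## IV. Dissipation through light quarks

A nearly linear friction arises when an axion couples to a gauge plasma with light quarks [13]. Consider an $SU(N_c)$ theory with $N_f$ Dirac flavours and the mass term
$$
\mathcal L\supset-m\sum_{i=1}^{N_f}\bar\psi_i\,e^{i\gamma_5\phi/v}\,\psi_i ,
\tag{18}
$$
where $f/v$ is an integer. A chiral rotation replaces the phase by a derivative coupling and a coupling of $N_f\phi/v$ to the topological density. The bath thus generates no potential at any order of perturbation theory. The non-perturbative potential contains one mass insertion per flavour, so $\delta V\lesssim T^4(m/T)^{N_f}$ even before the instanton factor is counted.

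We follow Ref. [13], extended to $N_f$ flavours. The axial density $n_5$ of each flavour obeys
$$
\dot n_5=\Gamma_5\left(\frac{N_cT^2\dot\phi}{6v}-n_5\right)-\Gamma_{\rm ch}\,n_5,\qquad
\Gamma_5=\frac{6N_f\Gamma_{\rm sph}}{N_cT^3}.
\tag{19}
$$
Here $\Gamma_{\rm sph}\sim(N_c\alpha)^5T^4$ is the sphaleron rate, and $\Gamma_{\rm ch}=k_{\rm ch}N_c\alpha\,m^2/T$ is the rate of chirality flips, with $k_{\rm ch}$ a constant of order one. In the steady state the force on $\phi$ is $N_f\Gamma_{\rm ch}n_5/2v$, so
$$
\Upsilon=\frac{N_fN_cT^2}{12v^2}\,\frac{\Gamma_5\Gamma_{\rm ch}}{\Gamma_5+\Gamma_{\rm ch}}
\simeq\frac{k_{\rm ch}N_fN_c^2\,\alpha}{12}\,\frac{m^2}{v^2}\,T
\qquad(\Gamma_{\rm ch}\ll\Gamma_5).
\tag{20}
$$

Apart from the running of $\alpha$ and $m$, this has $c=1$. At a Banks-Zaks fixed point [14] the coupling is constant and $m\propto T^{-\gamma_m}$, which gives the pure power $c=1-2\gamma_m$. For $N_c=3$ and $N_f=15$, perturbation theory gives $\alpha\simeq0.13$ and $\gamma_m\simeq0.083$ [15], so $c\simeq5/6$. This exponent is above 0.78, and Eq. (15) would exclude it too.

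## V. Observational constraints

For given $c$, $f$ and $g_*$ there are two parameters, $\Lambda$ and the normalization of $\Upsilon$. We fix them with $A_s=2.1\times10^{-9}$ and $n_s$ at $k_*=0.05\,{\rm Mpc}^{-1}$. The running $\alpha_s$ is then a prediction.

The position of the pivot on the potential is not free. Radiation takes over smoothly at the end of inflation, at a temperature comparable to $T_2$. Entropy conservation then requires
$$
N_{\rm end}-N_2=61.86+\ln\frac{z_2H_2}{T_2}+\frac13\ln\frac{3.91}{g_*},
\tag{21}
$$
with an uncertainty of about one e-fold. The first term is the logarithm of the present CMB temperature divided by $k_*$.

The e-folds follow from Eq. (6). The slowly varying factor $(1+\sigma)^{p/2}$ can be replaced by its average, and the remaining integral is
$$
\int_0^u\frac{d\tilde u}{\cos^{1-p/2}x}=u\left[1+\frac{c\,\sin^2x}{(4+c)(2+c)}+\dots\right].
\tag{22}
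$$
Over the whole range it equals $\Gamma(1+\frac p2)\Gamma(\frac12+\frac p4)/\Gamma(\frac12+\frac{3p}4)$. This is 1.174 for $c=1$ and 1.161 for $c=5/6$.

Table I gives four solutions, which can be reproduced by hand from $A$ and $u_1$:

1. Equations (4)–(6) give $\sigma_1$, $\epsilon_1$ and $Q_1$.
2. Equations (11) and (22) give $u_2$, and hence the background at $t_2$.
3. Equation (9) gives $T_1/H_1$, and $\epsilon=2\rho/3M_P^2H^2$ then fixes the energy scale.
4. Equation (12) and its derivative give $n_s$ and $\alpha_s$.

The inputs were chosen so that Eq. (21) holds to within 0.2 e-folds.

**Table I.** Solutions with $A_s=2.1\times10^{-9}$. Dimensionful quantities are in GeV.

| | I | II | III | IV |
|---|---|---|---|---|
| $c$ | 1 | 1 | 5/6 | 5/6 |
| $f$ | $10^{14}$ | $10^{15}$ | $10^{15}$ | $10^{16}$ |
| $g_*$ | 100 | 100 | 280 | 280 |
| $A$ | 0.0505 | 0.049 | 0.045 | 0.046 |
| $u_1$ | 0.425 | 0.350 | 0.470 | 0.390 |
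| $u_2$ | 0.606 | 0.481 | 0.575 | 0.460 |
| $Q_1$ | $2.49\times10^9$ | $2.10\times10^7$ | $3.09\times10^7$ | $2.50\times10^5$ |
| $\Delta$ | 9.04 | 6.63 | 6.82 | 4.40 |
| $\sigma_1,\ \sigma_2$ | 0.0478, 0.0312 | 0.0570, 0.0405 | 0.0397, 0.0315 | 0.0494, 0.0415 |
| $\epsilon_1,\ \epsilon_2$ | 0.0016, 0.0070 | 0.0007, 0.0026 | 0.0012, 0.0032 | 0.0005, 0.0011 |
| $T_2/T_1$ | 1.42 | 1.37 | 1.27 | 1.22 |
| $N_{\rm end}-N_2$ | 28.0 | 35.4 | 37.6 | 44.1 |
| $\Upsilon_1/T_1$ | $3.0\times10^{-6}$ | $3.6\times10^{-5}$ | $6.6\times10^{-4}$ | $3.7\times10^{-3}$ |
| $T_1$ | 8.3 | $8.0\times10^3$ | $7.6\times10^4$ | $3.3\times10^7$ |
| $H_1$ | $3.3\times10^{-15}$ | $4.6\times10^{-9}$ | $5.4\times10^{-7}$ | 0.16 |
| $\Lambda$ | 99 | $1.2\times10^5$ | $1.3\times10^6$ | $7.0\times10^8$ |
| $F_1,\ F_2$ | 0.3102, 0.2816 | 0.3649, 0.3360 | 0.2505, 0.2207 | 0.3085, 0.2807 |
| $n_s$ | **0.971** | **0.971** | **0.970** | **0.972** |
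| $\alpha_s$ | **0.007** | **0.007** | **0.003** | **0.003** |
| $n_s$ from Eq. (15) at $t_2$ | 1.06 | 1.06 | 1.01 | 1.01 |

Planck gives $n_s=0.9649\pm0.0042$ and $\alpha_s=-0.0045\pm0.0067$ [16]. Combined with ACT and BAO data it gives $n_s=0.974\pm0.003$ and $\alpha_s=0.0062\pm0.0052$ [17]. All four solutions lie within two standard deviations of each of these values. The vacuum tensor-to-scalar ratio is below $10^{-30}$.

The terms omitted from Eq. (12) are cubic in slow roll, and we estimate their effect on $n_s$ at about $10^{-3}$. Such a shift is absorbed by a change of less than one per cent in $A$. The same sensitivity means that matching $n_s$ fixes $A$ to a few per cent. The field must also start near the maximum, at $\phi\lesssim0.04f$, with the bath present.

For $c=1$ the allowed range of $f$ is limited on both sides. The temperature falls roughly as $f^3$, so nucleosynthesis requires $f\gtrsim10^{13}$ GeV. At $f=10^{16}$ GeV the lag is only about four e-folds, and the same tilt needs $\alpha_s\simeq0.01$.

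We next check the model of Sec. IV on solution III, where $g_*=280$ counts the gauge sector and the Standard Model. Take $v=5T_1$. Equation (20) then gives $m/T\simeq0.1/\sqrt{k_{\rm ch}}$, and at $t_1$
$$
\frac HT\simeq7\times10^{-12},\quad
\frac{k}{aT}\simeq10^{-7},\quad
\frac{\dot\phi}{vT}\simeq4\times10^{-4},\quad
\frac{\Gamma_{\rm ch}}T\simeq4\times10^{-3},\quad
\frac{\Gamma_5}T\sim0.3 .
\tag{23}
$$
The plasma therefore relaxes much faster than it is driven or diluted, and the modes are hydrodynamic. The temperature stays below $v$ throughout inflation. For $k_{\rm ch}\sim1$, the force from $\delta V$ is below $10^{-8}$ of the force from Eq. (1).

The finite ratio $\Gamma_{\rm ch}/\Gamma_5$ raises the effective $c$ by about 0.03, which is inside the range spanned by Table I. For solution IV these margins are narrow when $N_c=3$. They widen with $N_c$ at fixed $N_f/N_c$.

This realization needs $f/v\simeq3\times10^9$. A hierarchy between the two scales is known to be necessary for strong sphaleron heating [18], and we take it as an input of the effective theory. Clockwork chains [19] are a possible origin, although they are subject to further constraints [20]. We also assume that the gauge sector is in thermal contact with the Standard Model and decays into it before nucleosynthesis.

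## VI. Conclusions

At strong dissipation the curvature spectrum depends on the background at two separate epochs, as expressed by Eq. (9). For a single cosine, this raises the largest friction exponent compatible with a red tilt from 0.78 to 2.56. Linear friction then reproduces the measured amplitude and tilt with $f=10^{14}$–$10^{15}$ GeV, three to four orders of magnitude below the bound of Ref. [7]. A slightly weaker temperature dependence does so at the GUT scale proposed in Ref. [4], now with the growing mode included. The solutions have positive running and no observable tensor modes, so a firm detection of negative running would exclude them.

Our results are analytic and concern the power spectrum. We have not integrated the mode equations numerically or performed a likelihood analysis. We have also not computed the bispectrum. The equations that govern the last stage of the growth do not contain $Q$, so we do not expect $f_{\rm NL}$ to grow as a power of $Q$. Its value remains to be calculated and compared with the data.

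## Appendix: Perturbations on an evolving background

We use the standard hydrodynamic description [9],
$$
\Box\phi-V_\phi=\Upsilon U^\mu\partial_\mu\phi-\xi,\qquad
\nabla_\mu T_r^{\mu\nu}=-(\Upsilon U^\mu\partial_\mu\phi-\xi)\,\partial^\nu\phi ,
\tag{A1}
$$
where $U^\mu$ is the velocity of the bath and
$$
\langle\xi(t,\mathbf x)\,\xi(\tilde t,\tilde{\mathbf x})\rangle=2\Upsilon Ta^{-3}\,\delta(t-\tilde t)\,\delta^3(\mathbf x-\tilde{\mathbf x}).
$$
Let $z=k/aH$, $\tau=\delta\phi/\dot\phi$ and $\delta=\delta T/T$. We solve separately for $z\gg1$ and for $z\ll\sqrt Q$, and match the solutions in the overlap.

### 1. The relevant mode

To classify the solutions it is enough to freeze the background. Set $H=1$, $\gamma=3Q$ and $\eta=\xi/\Upsilon\dot\phi$, and let $q$ be the velocity potential of the bath. Then Eqs. (A1) become
$$
\begin{aligned}
\ddot\tau+(3+\gamma)\dot\tau+z^2\tau+c\gamma\delta&=\gamma\eta,\\
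\dot\delta+(4-c)\delta-\tfrac13z^2q-2\dot\tau&=-\eta,\\
\dot q+3q+\delta+3\tau&=0 .
\end{aligned}
\tag{A2}
$$
For $c=3$ these are Eqs. (31) of Ref. [9]. When $1\ll z\ll\gamma$ there is one mode that decays at the rate $\gamma$, a pair of sound waves, and one slow mode. When $z\gtrsim\gamma$ both inflaton modes are damped at a rate of order $\gamma$.

A sound wave has frequency $\omega=z/\sqrt3$, and the first equation gives $\tau=-c\gamma\delta/(2\omega^2-i\gamma\omega)$. Eliminating $q$ from the other two and keeping the leading terms in $\omega$, we find
$$
\ddot\delta+\left[9-c+\frac{5c\gamma^2}{\gamma^2+4\omega^2}\right]\dot\delta+\omega^2\delta\simeq0 ,
$$
up to a real frequency shift. For $0<c<4$ the WKB amplitude therefore decays faster than $z^2$.

The noise power per e-fold is proportional to $z^3$. The contribution of sound waves to the final variance is thus dominated by $z\sim1$ and is of order $(H/T)^3/C_R$. This is smaller than Eq. (9) by $Q^{-\nu}$.

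In the range $1\ll z\ll\gamma$, sound waves have $\tau=O(\delta/z)$. An impulse of noise therefore changes $\tau$ in the slow mode by $\int\eta\,dt$, up to a relative error $O(1/z)$.

### 2. Inside the horizon

We now restore the time dependence of the background. In the slow mode the energy equation gives $q=O(\delta/z^2)$, and the Poisson equation makes the metric perturbation smaller than $\delta$ by $\epsilon/z^2$. The momentum equation then reduces to pressure balance, $\delta p_r=-\Upsilon\dot\phi\,\delta\phi$. Since $\Upsilon\dot\phi^2=4H\rho(1+\sigma)$, this reads
$$
\delta=-3(1+\sigma)H\tau .
\tag{A3}
$$
Viscosity and its noise give relative corrections of order $H$ times the mean free time, which we neglect.

The overdamped field equation is
$$
\Upsilon\,\delta\dot\phi+(k^2/a^2+V_{\phi\phi})\,\delta\phi+c\Upsilon\dot\phi\,\delta=\xi .
$$
The time derivative of the first of Eqs. (2) is $\Upsilon\ddot\phi+c\sigma H\Upsilon\dot\phi+V_{\phi\phi}\dot\phi=0$. Combining these with Eq. (A3), we get
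$$
\dot\tau+\left[\frac{k^2}{a^2\Upsilon}-cH(3+4\sigma)\right]\tau=\frac{\xi}{\Upsilon\dot\phi}.
\tag{A4}
$$
Once the gradient term is negligible, the mode grows as
$$
\tau\propto(a^3T^4)^c .
\tag{A5}
$$
No expansion in $\sigma$ or $\epsilon$ has been made here. Reference [5] found the factor $a^{3c}$. The factor $T^{4c}$ is responsible for the change in the tilt.

Let $W=k^2/(a^2\Upsilon H)$ and $X(N)=2\int_N^\infty W\,d\tilde N$. In the overlap region, the power in $\zeta=-H\tau$ is
$$
\mathcal P_{\rm in}=\frac{k^3H^2(a^3T^4)^{2c}}{4\pi^2C_R}
\int dN\,\frac{e^{-X}}{(1+\sigma)H^2a^3T^3(a^3T^4)^{2c}} .
\tag{A6}
$$
The integrand is cut off by $e^{-X}$ at early times and falls as $e^{-2\nu N}$ at late times. It is thus confined to about one e-fold around $t_1$, where $W=w$. Over this interval $\sigma$ and $\epsilon$ are constant up to terms of second order.

Then $W\propto e^{-\mu N}$ and $X=2W/\mu$, and the factor multiplying $e^{-X}$ is proportional to $W^{\tilde\nu}$, where
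$$
\mu=2+c\sigma_1-\epsilon_1,\qquad \tilde\nu=\frac{3+6c+(3+8c)\sigma_1-2\epsilon_1}{\mu}.
$$
The integral equals that factor at $t_1$ times $\Gamma(\tilde\nu)(\mu/2w)^{\tilde\nu}/\mu$. We choose
$$
w=e^{\psi(\nu)},
\tag{A7}
$$
with $\psi$ the digamma function, which removes the term linear in $\tilde\nu-\nu$. Extrapolating Eq. (A6) to $t_2$ and using Eq. (8), we find
$$
\mathcal P_{\rm in}(t_2)=\frac{\Gamma(\nu)(3Q_1)^\nu}{8\pi^2C_R\,z_2^{6c}}
\left(\frac{H_1}{T_1}\right)^3\left(\frac{T_2}{T_1}\right)^{8c}\left(\frac{H_1}{H_2}\right)^{6c-2}
e^{\frac12(\nu-1)(c\sigma_1-\epsilon_1)-\sigma_1}.
\tag{A8}
$$

### 3. Through the horizon

For $z\ll\sqrt Q$ the inertia, the gradient energy and the noise of the inflaton are negligible. The system is a perfect fluid with energy density $\rho+V$ and pressure $\rho/3-V$, supplemented by $U^\mu\partial_\mu\phi=-V_\phi/\Upsilon$.

We work in the comoving gauge, with lapse $1+\mathcal A$ and spatial curvature perturbation $\mathcal R$. Define
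$$
\theta=H\tau,\qquad S=\delta-\sigma\theta,\qquad \zeta=\mathcal R-\theta .
$$
Here $\zeta$ is the curvature perturbation on slices of uniform $\phi$. We have $\delta V=-4\rho(1+\sigma)\theta$, so the total energy density perturbation is $4\rho(S-\theta)$.

The momentum constraint, the Euler equation and the field equation give
$$
\mathcal R'=\mathcal A=-S-(3+4\sigma)\theta,\qquad \theta'+\epsilon\theta-\mathcal A=-cS .
$$
The Newtonian potential $\Psi$ satisfies
$$
z^2\Psi=-3\epsilon(S-\theta),\qquad \Psi'+(1+\epsilon)\Psi=-\epsilon\mathcal R .
$$
With $Y=S-\theta$ and $\epsilon'=\epsilon(4\sigma+2\epsilon)$, these become
$$
\zeta'=(c+\epsilon)\theta+cY,\qquad
\theta'=-\omega_1\theta-(1+c)Y,\qquad
Y'=-\omega_2Y+\tfrac13z^2(\zeta+\theta),
\tag{A9}
$$
where $\omega_2=3+4\sigma+\epsilon$ and $\omega_1=\omega_2+1+c$.

At large $z$ the non-oscillating solution grows at the rate $\omega_3=c(3+4\sigma)-\epsilon$, in agreement with Eq. (A5). At small $z$, both $\theta$ and $Y$ decay. The perturbation is then adiabatic and $\zeta$ is conserved.

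The transition between these limits takes a number of e-folds that does not depend on $Q$. To first order we may therefore fix $\sigma$ and $\epsilon$ at their values at $t_2$. With $D=d/dN$, the substitution
$$
\zeta=(cD+\omega_3)\chi,\qquad \theta=-(1+c)D\chi,\qquad Y=D(D+\omega_1)\chi
$$
solves the first two equations of (A9). The third becomes
$$
D(D+\omega_1)(D+\omega_2)\chi+\tfrac13z^2(D-\omega_3)\chi=0 .
\tag{A10}
$$
Reference [5] solves an equation of this type with $\sigma=\epsilon=0$. It has $4-c$ where we have $4+c$, because we keep the $\delta\dot\phi$ term in the heating rate, as does Ref. [9].

Put $y=z^2/[12(1-\epsilon)^2]$ and $\lambda_i=\omega_i/[2(1-\epsilon)]$. The recurrence relation of the Gamma function shows that
$$
\chi=\int\frac{ds}{2\pi i}\,\Gamma(-s)\Gamma(\lambda_1-s)\Gamma(\lambda_2-s)\Gamma(\lambda_3+s)\,y^s,
\qquad -\lambda_3<{\rm Re}\,s<0,
\tag{A11}
$$
solves Eq. (A10). Moving the contour to the left gives a pure power series at large $y$, so this solution contains no sound wave. The poles at $s=-\lambda_3$ and $s=0$ give the two limits
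$$
\chi\to\Gamma(\lambda_3)\Gamma(\lambda_1+\lambda_3)\Gamma(\lambda_2+\lambda_3)\,y^{-\lambda_3},
\qquad
\chi\to\Gamma(\lambda_1)\Gamma(\lambda_2)\Gamma(\lambda_3).
$$
In the first limit $\zeta=(1+c)\omega_3\chi$, and in the second $\zeta=\omega_3\chi$. The final spectrum is therefore
$$
\mathcal P=\mathcal T^2\,y_2^{2\lambda_3}\,\mathcal P_{\rm in}(t_2),\qquad
\mathcal T=\frac{\Gamma(\lambda_1)\Gamma(\lambda_2)}{(1+c)\,\Gamma(\lambda_1+\lambda_3)\Gamma(\lambda_2+\lambda_3)} .
\tag{A12}
$$

It remains to expand this to first order. At zeroth order $(\lambda_1,\lambda_2,\lambda_3)=(2+\frac c2,\frac32,\frac{3c}2)$, and the shifts are
$$
\delta\lambda_{1,2}=2\sigma+(\lambda_{1,2}+\tfrac12)\epsilon,\qquad
\delta\lambda_3=2c\sigma+(\lambda_3-\tfrac12)\epsilon .
$$
From here on the $\lambda_i$ take their zeroth-order values. Let $d_i=\psi(\lambda_i+\lambda_3)-\psi(\lambda_i)$ for $i=1,2$. The term linear in $\sigma$ vanishes if we choose
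$$
\ln\frac{z_2^2}{12}=\psi(\lambda_1+\lambda_3)+\psi(\lambda_2+\lambda_3)+\frac{d_1+d_2}{c}.
\tag{A13}
$$
The remaining term in $\ln\mathcal P$ is $b_c\epsilon_2$, with
$$
b_c=6c-\frac{1+c}{c}\left[(1+c)d_1+d_2\right].
\tag{A14}
$$
Inserting Eq. (A8) into Eq. (A12) gives Eqs. (9) and (10), with
$$
K_c=\frac{3\sqrt3\;\Gamma(3c+\frac32)}{8\pi^2\,4^{3c}}
\left[\frac{\Gamma(2+\frac c2)\,\Gamma(\frac32)}{(1+c)\,\Gamma(2+2c)\,\Gamma(\frac32+\frac{3c}2)}\right]^2 .
\tag{A15}
$$
For $c=1$ the square bracket equals $\pi/64$.

## References

[1] K. Freese, J. A. Frieman and A. V. Olinto, Phys. Rev. Lett. **65**, 3233 (1990).

[2] A. Berera, Phys. Rev. Lett. **75**, 3218 (1995).

[3] S. Mohanty and A. Nautiyal, Phys. Rev. D **78**, 123515 (2008); L. Visinelli, JCAP **09** (2011) 013.

[4] H. Mishra, S. Mohanty and A. Nautiyal, Phys. Lett. B **710**, 245 (2012), arXiv:1106.3039.

[5] C. Graham and I. G. Moss, JCAP **07** (2009) 013, arXiv:0905.3500.

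[6] K. V. Berghaus, P. W. Graham and D. E. Kaplan, JCAP **03** (2020) 034.

[7] G. Montefalcone, V. Aragam, L. Visinelli and K. Freese, JCAP **03** (2023) 002, arXiv:2212.04482.

[8] A. Ghoshal and A. Strumia, arXiv:2611.27986.

[9] M. Mirbabayi and A. Gruzinov, JCAP **02** (2023) 012, arXiv:2205.13227.

[10] L. M. H. Hall, I. G. Moss and A. Berera, Phys. Rev. D **69**, 083525 (2004).

[11] U. Kumar and S. Das, arXiv:2604.24654; A. Rogelj, arXiv:2610.11880.

[12] I. G. Moss and C. Xiong, arXiv:0808.0261.

[13] K. V. Berghaus, P. W. Graham, D. E. Kaplan, G. D. Moore and S. Rajendran, Phys. Rev. D **104**, 083520 (2021), arXiv:2012.10549; see also M. Drewes and S. Zell, arXiv:2312.13739.

[14] T. Banks and A. Zaks, Nucl. Phys. B **196**, 189 (1982).

[15] T. A. Ryttov and R. Shrock, Phys. Rev. D **83**, 056011 (2011).

[16] Planck Collaboration, Astron. Astrophys. **641**, A10 (2020).

[17] T. Louis et al., arXiv:2503.14452; E. Calabrese et al., arXiv:2503.14454.

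[18] S. Zell, arXiv:2408.07746.

[19] K. Choi and S. H. Im, JHEP **01** (2016) 149; D. E. Kaplan and R. Rattazzi, Phys. Rev. D **93**, 085007 (2016).

[20] M. Bastero-Gil, P. García Osorio and A. Torres Manso, arXiv:2603.12856.
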